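\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Bin}{Bin}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\newtheorem{defn}[thm]{Definition}

\begin{document}

\title{Blocking sets in random subsets of projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that if each point of a projective plane of order $q$ is retained independently with a fixed probability $p<1$, then with high probability every set of retained points meeting all lines has size $\Omega(q\log q/\log\log q)$. This confirms a conjecture of Alon, and is optimal up to the factor $\log\log q$. As a consequence, we give a negative answer to a 1981 question of Erd\H{o}s on blocking sets in pairwise balanced designs. When $p$ is a negative power of $q$ we obtain the sharp order $q\log q$. The results hold in all Steiner systems. They are obtained by showing that the slices of certain weighted counts of lines, through all points at once, can be recovered from a sparse percolation of the blocking set.
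\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and summary of main results}

\subsection{Introduction}

A \emph{blocking set} for a family of sets is a set that meets every member of the family. In a projective plane of order $q$ the smallest blocking sets are the lines, which have $q+1$ points, whereas a random set needs about $q\log q$ points to be blocking. The familiar examples of size $O(q)$, such as lines and Baer subplanes, are very rigid. One may ask whether this is unavoidable: can small blocking sets be so plentiful that one of them survives when half of the points are deleted at random?

The question has its origin in a problem of Erd\H{o}s, who asked whether every projective plane has a blocking set meeting each line in a bounded number of points. Erd\H{o}s, Silverman and Stein \cite{ESS83} showed that $O(\log q)$ points per line can be achieved. Erd\H{o}s also posed the problem in greater generality. A family of subsets (blocks) of an $m$-point set is a \emph{pairwise balanced design} if every pair of points lies in exactly one block, and a \emph{partial design} if every pair lies in at most one. Suppose that all blocks have more than $\gamma\sqrt m$ points. Must there be a blocking set meeting each block in at most $C(\gamma)$ points? This was asked for pairwise balanced designs in \cite{Erdos81} and for partial designs in \cite{Erdos97}; see also \cite{Bloom}.

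Alon \cite{Alon24} answered the question for partial designs in the negative, by deleting each point-line incidence of a projective plane independently. The result of this operation is not a pairwise balanced design. To obtain one it is natural to delete points instead, but then there is far less randomness to work with. A given set $N$ of $O(q)$ points survives with probability $2^{-|N|}$, while there are $\exp(\Theta(|N|\log q))$ sets of that size. Alon conjectured that, nevertheless, the smallest blocking set inside a random half of the plane has size $f(q)q$ with $f(q)\to\infty$, and he suggested that $f(q)$ may be of order $\log q$. We are not aware of any earlier superlinear lower bound for this problem.

The closest results concern $\e$-nets for lines in the real plane. The first superlinear lower bound there is due to Alon \cite{Alon12}. Balogh and Solymosi \cite{BaloghSolymosi18} and Balogh and Samotij \cite{BaloghSamotij20} improved it by applying the hypergraph container method \cite{BMS15,SaxtonThomason15} to random subsets of grids, and Hoshen and Samotij \cite{HoshenSamotij26} recently obtained the optimal bound. For hypergraphs in which two edges share at most one vertex, the container lemmas (see \cite{CamposSamotij24} for efficient versions) are useful when the degrees are at least exponential in the size of the edges. In a projective plane both quantities equal $q+1$.

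\subsection{Summary of results}

By a \emph{$p$-random subset} of a set we mean one that contains each element independently with probability $p$. Our first result confirms Alon's conjecture, for every density less than one.

\begin{thm}\label{thm:plane}
There is an absolute constant $c>0$ with the following property. Fix $p\in(0,1)$, and let $X$ be a $p$-random set of points in any projective plane of order $q$. With probability tending to $1$ as $q\to\infty$, every blocking set contained in $X$ has at least
\[
c(1-p)\,\frac{q\log q}{\log\log q}
\]
points.
\end{thm}

This leads to a negative answer to the question of Erd\H{o}s in its original form.

\begin{thm}\label{thm:designs}
For each $\gamma\in(0,1)$ there is $c_\gamma>0$ such that, for all large $m$, there is a pairwise balanced design on $m$ points with the following properties: all blocks have more than $\gamma\sqrt m$ points, and every blocking set meets some block in at least $c_\gamma\log m/\log\log m$ points.
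\end{thm}

Both theorems follow from a statement about \emph{Steiner systems}. By this we mean pairwise balanced designs on $n$ points in which all blocks, called lines, have the same size $k$, with $2\le k<n$. We write $b$ for the number of lines and
\[
Q=n/k.
\]
Every blocking set has at least $Q$ points. In a projective plane of order $q$ we have $b=n=q^2+q+1$ and $q<Q<q+1$.

\begin{thm}\label{thm:steiner}
Let $X$ be a $p$-random set of points in a Steiner system on $n$ points.
\begin{enumerate}
\item Suppose that $n$ exceeds an absolute constant and that
\[
1\le\lambda\le \frac{1-p}{2\cdot10^{5}}\cdot\frac{\log n}{\log\log n}.
\]
Then, with probability at least $1-\exp(-Q/\log n)$, every $N\subset X$ with $|N|\le\lambda Q$ is disjoint from more than $b\exp(-204\lambda/(1-p))$ lines.
\item Fix $\e\in(0,1]$ and suppose that $p\le n^{-\e}$. Then, with probability tending to $1$ as $n\to\infty$, every blocking set contained in $X$ has more than $\e Q\log n/600$ points.
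\end{enumerate}
\end{thm}

\begin{rems}
\begin{enumerate}[(i)]
\item If $pk\ge3\log n$, then with high probability $X$ contains a blocking set of size at most $6Q\log n$; see Proposition \ref{prop:upper}. Hence the second part is sharp. In particular, for $p=q^{-\alpha}$ with $0<\alpha<1$, the smallest blocking set in a $p$-random subset of a plane has order exactly $q\log q$.
\item For fixed $p$, Theorem \ref{thm:plane} falls short of the order $q\log q$ suggested by Alon by a factor of $\log\log q$. We do not know how to remove it; see Remark \ref{rem:loglog}.
\item Theorem \ref{thm:designs} does not decide the question of Erd\H{o}s for the projective planes themselves.
\end{enumerate}
\end{rems}

Behind the first part of Theorem \ref{thm:steiner} is a deterministic result, which makes precise the rigidity of small blocking sets. Each of them nearly contains a member of a short list of large sets, which we call \emph{cores}.

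\begin{thm}\label{thm:cores}
Consider a Steiner system on $n$ points, where $n$ exceeds an absolute constant. Let $\eta\in(0,1)$ and
\begin{equation}\label{eq:range}
1\le\lambda\le10^{-5}\,\eta\,\frac{\log n}{\log\log n}.
\end{equation}
There is a family $\cF$ of at most $\exp(Q/\log^3n)$ sets of points, each of size at least $Q/20$, with the following property. If $|N|\le\lambda Q$ and $N$ is disjoint from at most $b\exp(-102\lambda/\eta)$ lines, then
\[
|F\setminus N|\le\eta|F|\quad\text{for some }F\in\cF.
\]
\end{thm}

\subsection{General strategy}

Our argument resembles in places the method that Shmerkin and Suomala \cite{ShmerkinSuomala} used to find patterns in fractal percolation. They study the total mass of a family of configurations through its \emph{slices}, in which one point of the configuration is held fixed. Transversality makes each slice a sum with few dependencies, so that a Hoeffding-type inequality and a union bound control all slices simultaneously \cite[Sections 4--5]{ShmerkinSuomala}. Comparing the slices with the total then shows how much can be changed by deleting points \cite[\S7.3]{ShmerkinSuomala}. They also probe a given set by intersecting it with an independent percolation \cite[\S7.1]{ShmerkinSuomala}.

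Here the configurations are the lines missed by a set $R$, and the slice at $v$ is the number of lines through $v$ that miss $R\setminus\{v\}$. We start with a blocking set $R=N$ and delete points with small slices for as long as possible. Few lines become unblocked in this way, so many points remain, and all of them have unusually large slices. The lines through $v$ are disjoint away from $v$, which plays the role of transversality. It implies that all slices can be estimated from a sparse percolation $S$ of $R$. Thus $R$ lies in a small set $B$ that is determined by $S$. Since there are few possible $S$, we can take a union bound over $B$ in place of $N$. This outline is enough for the second part of Theorem \ref{thm:steiner}.

For fixed $p$ there are two further difficulties. First, $B$ must be almost equal to $R$. We achieve this by repeating the argument inside $B$, using only lines that have few points in $B$. Second, the percolation must have density less than $1/\log n$, and such a sample says very little about whether a line is missed. We therefore replace the indicator of a missed line by a Bonferroni polynomial of degree $O(\lambda/\eta)$. This is a poor approximation on lines with many points of $N$. To control those lines, we first run the same procedure in the opposite direction, adding the points of $N$ one at a time.

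Describing a set by a small subset of it, and shrinking the resulting container repeatedly, goes back to Kleitman and Winston \cite{KleitmanWinston82} and is the basis of the container method. Random samples were used for this purpose by Katz and Trevisan \cite{KatzTrevisan00} and by Saxton and Thomason \cite{SaxtonThomason16}. The estimator in \S\ref{subsec:sparse} is taken from Orlitsky, Suresh and Wu \cite{OSW16}.

\section{Notation}

We fix a Steiner system with point set $V$ and line set $\cL$. As above, $n=|V|$, $b=|\cL|$, each line has $k$ points, and $Q=n/k$. Each point lies on $r=(n-1)/(k-1)$ lines, and $b=rQ$. The letters $\ell$ and $v$ denote a line and a point, and $\cK,\cU$ denote families of lines.

Logarithms are natural, and $\binom mj=0$ for integers $j>m\ge0$. We write $\Bin(m,\tau)$ for a binomial random variable. We always assume that $n$ is large enough. The required size is absolute, except in \S\ref{subsec:sparse}, where it depends on $\e$.

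\section{Preliminaries on Steiner systems}

Joining a point to the points of a line not containing it shows that $r\ge k$. Since $n-1=r(k-1)$, it follows that
\begin{equation}\label{eq:parameters}
r\ge\sqrt n,\qquad k\le2\sqrt n,\qquad Q\ge\sqrt n/2,\qquad b\le n^2.
\end{equation}

\begin{lemma}\label{lem:counts}
Let $B\subset V$ be non-empty, and let $a,W>0$.
\begin{enumerate}
\item At most $b|B|/(aQ)$ lines contain at least $a$ points of $B$.
\item At most $bQ/(225|B|)$ lines contain more than $16|B|/Q$ points of $B$.
\item If $|\cU|\le W$, then at most $bQ/W$ points lie on more than $2W/Q$ lines of $\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
By double counting,
\[
\sum_{\ell}|\ell\cap B|=r|B|=\frac{b|B|}{Q},\qquad \sum_\ell|\ell\cap B|(|\ell\cap B|-1)=|B|(|B|-1).
\]
The first identity gives (1). Since $b/Q^2=rk/n\ge1$, the two identities together give
\begin{equation}\label{eq:variance}
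\sum_\ell\Big(|\ell\cap B|-\frac{|B|}Q\Big)^2=r|B|+|B|^2-|B|-\frac{b|B|^2}{Q^2}\le r|B|,
\end{equation}
and (2) follows from Chebyshev's inequality. For (3), let $B$ be the set of points in question. By \eqref{eq:variance} and Cauchy--Schwarz,
\[
\frac{W|B|}{Q}\le\sum_{\ell\in\cU}\Big(|\ell\cap B|-\frac{|B|}Q\Big)\le\sqrt{Wr|B|}.
\]
Hence $|B|\le rQ^2/W=bQ/W$.
\end{proof}

We use two standard tail bounds. If $Z$ is a sum of at most $r$ independent random variables with values in $[-H,H]$, then by Hoeffding's inequality \cite{Hoeffding63}
\begin{equation}\label{eq:hoeffding}
\PP(|Z-\EE Z|>a)\le2\exp\big(-a^2/(2rH^2)\big).
\end{equation}
If $Z$ is binomial, then by Chernoff's bound
\begin{equation}\label{eq:chernoff}
\PP(Z\le\tfrac12\EE Z)\le\exp(-\tfrac18\EE Z).
\end{equation}

\section{Slices and their recovery from a percolation}

\begin{defn}
Let $P$ be a real function on the non-negative integers, let $\cK\subset\cL$, and let $A\subset V$. The associated \textbf{total}, and the \textbf{slice} at $v\in V$, are
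\[
T(P,\cK,A)=\sum_{\ell\in\cK}P(|\ell\cap A|),\qquad
t(v;P,\cK,A)=\sum_{\ell\in\cK,\ \ell\ni v}P\big(|(\ell\cap A)\setminus\{v\}|\big).
\]
\end{defn}

Given a function $g$ on the non-negative integers and $\tau\in(0,1)$, we write
\[
g^\tau(m)=\EE\, g(\Bin(m,\tau)).
\]
The next proposition says that one small subset of $A$ approximately determines all the slices of $g^\tau$.

\begin{prop}\label{prop:sample}
Let $A\subset V$, $\cK\subset\cL$ and $\tau\in(0,1)$. Suppose that $|g(j)|\le n^{1/16}$ whenever $0\le j\le|\ell\cap A|$ for some $\ell\in\cK$. Then there is $S\subset A$ with $|S|\le2\tau|A|$ such that
\[
|t(v;g,\cK,S)-t(v;g^\tau,\cK,A)|\le rn^{-1/16}\quad\text{for all }v\in V.
\]
\end{prop}

\begin{proof}
Let $S$ be a $\tau$-random subset of $A$, and fix $v$. The sets $\ell\setminus\{v\}$ with $\ell\ni v$ are pairwise disjoint. Therefore $t(v;g,\cK,S)$ is a sum of at most $r$ independent random variables, each bounded by $n^{1/16}$, and its mean is $t(v;g^\tau,\cK,A)$. By \eqref{eq:hoeffding} and \eqref{eq:parameters}, the required inequality fails at $v$ with probability at most
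\[
2\exp(-rn^{-1/4}/2)\le2\exp(-n^{1/4}/2).
\]
The sum of these probabilities over $v$ is less than $1/2$. Also, $\PP(|S|>2\tau|A|)\le1/2$ by Markov's inequality. Hence a suitable $S$ exists.
\end{proof}

\section{Cores of small blocking sets}\label{sec:cores}

In this section we prove Theorem \ref{thm:cores}. We fix $\eta$ and $\lambda$ satisfying \eqref{eq:range}, and set
\[
\Gamma=\frac{34}\eta,\qquad J=2\lceil4\Gamma\lambda\rceil,\qquad\tau=\frac1{\log^7n},\qquad s=\frac{2Q}{\log^6n}.
\]
Thus $J$ is even and
\begin{equation}\label{eq:J}
8\Gamma\lambda\le J\le10\Gamma\lambda\le0.0034\,\frac{\log n}{\log\log n}.
\end{equation}
A \textbf{sample} is a set of at most $s$ points. There are at most $(n+1)^s$ samples. As $\lambda\le\log n$, we have $2\tau|A|\le s$ whenever $|A|\le\lambda Q$.

\subsection{Two polynomial weights}

Define
\[
P_+(m)=\sum_{j=0}^J2^j\binom mj,\qquad P_-(m)=\sum_{j=0}^J(-1)^j\binom mj,
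\]
and let $g_\pm$ be obtained from $P_\pm$ by multiplying the term of index $j$ by $\tau^{-j}$.

\begin{lemma}\label{lem:weights}
For all integers $m\ge0$:
\begin{enumerate}
\item $P_\pm(0)=1$ and $P_\pm(m)\ge0$.
\item $P_+(m)\le P_+(m+1)\le3P_+(m)$.
\item $P_-(m)\le2^{-J}P_+(m)$ if $m\ge1$.
\item $g_\pm^\tau(m)=P_\pm(m)$, and $|g_\pm(m)|\le n^{1/16}$ if $m\le\log^{10}n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pascal's rule gives, for $m\ge1$ and any $L\ge0$,
\begin{equation}\label{eq:bonferroni}
\sum_{j=0}^L(-1)^j\binom mj=(-1)^L\binom{m-1}L.
\end{equation}
Since $J$ is even, $P_-(m)=\binom{m-1}J\le\binom mJ$ for $m\ge1$. This gives (1) and (3). Pascal's rule also gives $P_+(m+1)-P_+(m)=2\sum_{j<J}2^j\binom mj$, whence (2). The first claim in (4) holds because $\EE\binom{\Bin(m,\tau)}j=\tau^j\binom mj$. Finally, if $m\le\log^{10}n$, then by \eqref{eq:J}
\[
|g_\pm(m)|\le\sum_{j=0}^J(2\log^{17}n)^j\le(\log n)^{18J}\le n^{1/16}.\qedhere
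\]
\end{proof}

\subsection{Discarding very rich lines}

For a sample $S$, let
\[
\cK(S)=\{\ell\in\cL:|\ell\cap S|<\tfrac12\log^3n\}.
\]

\begin{lemma}\label{lem:rich}
If $|N|\le\lambda Q$, then there is a sample $S$ such that $|\cL\setminus\cK(S)|\le b/10$ and $|\ell\cap N|\le\log^{10}n$ for all $\ell\in\cK(S)$.
\end{lemma}

\begin{proof}
Let $S$ be a $\tau$-random subset of $N$. It is a sample with probability at least $1/2$. By \eqref{eq:chernoff}, a line with more than $\log^{10}n$ points of $N$ belongs to $\cK(S)$ with probability at most $\exp(-\frac18\log^3n)$. As $b\le n^2$, there is a sample $S\subset N$ for which no such line belongs to $\cK(S)$. Every line outside $\cK(S)$ has at least $\frac12\log^3n$ points of $N$. By Lemma \ref{lem:counts}(1), there are at most $2b/\log^2n\le b/10$ such lines.
\end{proof}

\subsection{The localization procedure}

The following proposition is the heart of the proof. It concerns passing from $\varnothing$ to $N$ with the weight $P_+$, or from $N$ to $\varnothing$ with the weight $P_-$. Either the total stays under control on most lines, or we find a core. To treat both cases together, we write
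\[
N_+^{\mathrm{start}}=\varnothing,\quad N_+^{\mathrm{end}}=N,\qquad N_-^{\mathrm{start}}=N,\quad N_-^{\mathrm{end}}=\varnothing.
\]
We also put $\Xi=\exp(10Q/\log^4n)$.

\begin{prop}\label{prop:localize}
Fix a sign $\sigma\in\{+,-\}$, a family $\cK\subset\cL$, and a number $W_0\ge bn^{-1/16}$. There are a collection $\cF$ of sets of at least $Q/20$ points, and a collection $\cG$ of families $\cK'\subset\cK$ with $|\cK\setminus\cK'|\le b/5$, such that $|\cF|,|\cG|\le\Xi$ and the following holds. Suppose that
\begin{equation}\label{eq:admissible}
|N|\le\lambda Q,\qquad |\ell\cap N|\le\log^{10}n\ \text{ for all }\ell\in\cK,\qquad T(P_\sigma,\cK,N_\sigma^{\mathrm{start}})\le W_0.
\end{equation}
Then at least one of the following occurs:
\begin{enumerate}[(a)]
\item $|F\setminus N|\le\eta|F|$ for some $F\in\cF$;
\item $T(P_\sigma,\cK',N_\sigma^{\mathrm{end}})\le e^{2\Gamma\lambda}W_0$ for some $\cK'\in\cG$.
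\end{enumerate}
\end{prop}

\begin{proof}
Write $P=P_\sigma$ and $g=g_\sigma$. We describe a procedure that, given $N$ satisfying \eqref{eq:admissible}, outputs a set $F$ as in (a) or a family $\cK'$ as in (b). We then count the possible outputs.

The procedure maintains a set $R\subset N$, which initially equals $N$ and only shrinks. In terms of $R$, we define
\[
A=\begin{cases}N\setminus R&\text{if }\sigma=+,\\ R&\text{if }\sigma=-,\end{cases}
\qquad\qquad W=W_0\Big(1+\frac{2\Gamma}Q\Big)^{|N\setminus R|}.
\]
Thus $A\subset N$ and $W_0\le W\le e^{2\Gamma\lambda}W_0$ at all times, and initially $A=N_\sigma^{\mathrm{start}}$. We record three observations, valid for any family of lines.
\begin{itemize}
\item[(O1)] Deleting a point $v$ from $R$ increases the total of $A$ by at most twice the slice of $A$ at $v$.
\item[(O2)] If $v\notin R$ and $\ell\ni v$, then $P(|(\ell\cap A)\setminus\{v\}|)\le P(|\ell\cap A|)$.
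\item[(O3)] If $\ell\cap R=\varnothing$, then $\ell\cap A=\ell\cap N_\sigma^{\mathrm{end}}$.
\end{itemize}
To check (O1), let $\ell\ni v$ and $m=|(\ell\cap A)\setminus\{v\}|$. The term of $\ell$ changes by $P_+(m+1)-P_+(m)\le2P_+(m)$ if $\sigma=+$, and by $P_-(m)-P_-(m+1)\le P_-(m)$ if $\sigma=-$. Observation (O2) follows from the monotonicity of $P_+$ if $\sigma=+$, and from $v\notin A$ if $\sigma=-$. Observation (O3) is clear.

Let $\cK_0=\cK$ and $B_1=V$. At the beginning of round $i\ge1$ we will have
\begin{equation}\label{eq:invariant}
R\subset B_i,\qquad|B_i|\ge Q/10,\qquad T(P,\cK_{i-1},A)\le W.
\end{equation}
This holds for $i=1$ by \eqref{eq:admissible}. Round $i$ consists of four steps.

\smallskip
\emph{Step 1: restriction.} Let
\[
\cK_i=\{\ell\in\cK_{i-1}:|\ell\cap B_i|\le16|B_i|/Q\}.
\]
Since $P\ge0$, we have $T(P,\cK_i,A)\le W$.

\smallskip
\emph{Step 2: deletion.} Write $t(v)=t(v;P,\cK_i,A)$. As long as some $v\in R$ satisfies $t(v)\le\Gamma W/Q$, delete one such point from $R$ and update $A$, $W$ and $t$. By (O1), the inequality $T(P,\cK_i,A)\le W$ is preserved. When this step ends,
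\begin{equation}\label{eq:stuck}
t(v)>\Gamma W/Q\quad\text{for all }v\in R.
\end{equation}
Let $h_i=|N\setminus R|$ at this moment.

\smallskip
\emph{Step 3: localization.} By Lemma \ref{lem:weights}(4), \eqref{eq:admissible} and Proposition \ref{prop:sample}, there is a sample $S_i$ such that
\[
|t(v;g,\cK_i,S_i)-t(v)|\le rn^{-1/16}\le W/Q\quad\text{for all }v\in V.
\]
Define
\[
B_{i+1}=\{v\in B_i:t(v;g,\cK_i,S_i)>(\Gamma-1)W/Q\}.
\]
Then $R\subset B_{i+1}$ by \eqref{eq:stuck}, and $t(v)>(\Gamma-2)W/Q$ for every $v\in B_{i+1}$. On the other hand, by (O2) and the definition of $\cK_i$,
\[
\sum_{v\in B_{i+1}\setminus R}t(v)\le\sum_{\ell\in\cK_i}|\ell\cap B_i|\,P(|\ell\cap A|)\le\frac{16|B_i|}Q\,W.
\]
As $\Gamma-2\ge32/\eta$, we conclude that
\begin{equation}\label{eq:false-positives}
|B_{i+1}\setminus R|\le\frac\eta2|B_i|.
\end{equation}

\smallskip
\emph{Step 4: stopping.} If $|B_{i+1}|>|B_i|/2$, stop and output $F=B_{i+1}$. In this case $|F|\ge Q/20$, and \eqref{eq:false-positives} gives $|F\setminus N|\le\eta|F|$, as required in (a). Otherwise, if $|B_{i+1}|<Q/10$, stop and output
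\[
\cK'=\{\ell\in\cK_i:\ell\cap B_{i+1}=\varnothing\}.
\]
In the remaining case \eqref{eq:invariant} holds with $i+1$ in place of $i$, and we begin the next round.

\smallskip
Each new round starts with a set at most half as large as the previous one. Hence, by \eqref{eq:parameters}, there are at most $1+\log_2(10k)\le\log n$ rounds.

Suppose that the output is a family $\cK'$, produced in round $i$. Its lines miss $R$, so (O3) gives
\[
T(P,\cK',N_\sigma^{\mathrm{end}})=T(P,\cK',A)\le W\le e^{2\Gamma\lambda}W_0.
\]
Moreover, $|B_j|\ge2^{i-j}Q/10$ for $j\le i$. By the first two parts of Lemma \ref{lem:counts},
\[
|\cK\setminus\cK'|\le\sum_{j=1}^i\frac{bQ}{225|B_j|}+\frac{b|B_{i+1}|}Q\le\frac{20b}{225}+\frac b{10}<\frac b5.
\]
Thus $\cK'$ is as required in (b).

Let $\cF$ and $\cG$ consist of all sets and all families, respectively, that are output for some $N$ satisfying \eqref{eq:admissible}. The family $\cK_i$ is determined by $\cK_{i-1}$ and $B_i$. The set $B_{i+1}$ is determined by $B_i$, $\cK_i$, $S_i$ and $h_i$, because $h_i$ determines the value of $W$ used in Step 3. The stopping rule involves only $|B_i|$ and $|B_{i+1}|$. It follows that the output depends on $N$ only through the sequence $(S_1,h_1),(S_2,h_2),\ldots$, which has length at most $\log n$. Since $s\ge1$ by \eqref{eq:parameters}, the number of such sequences is at most
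\[
2(n+1)^{(s+1)\log n}\le2\exp(4s\log^2n)\le\Xi.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:cores}}

Let $W_-=2be^{-3\Gamma\lambda}$. By \eqref{eq:J}, $W_-\ge bn^{-1/16}$. For each sample $S$, apply Proposition \ref{prop:localize} with the data $(+,\cK(S),b)$. For each family $\cK'$ in the resulting collection $\cG$, apply it again with the data $(-,\cK',W_-)$. Let $\cF$ be the union of all the collections of point sets obtained in these applications. There are at most $\Xi$ samples, so
\[
|\cF|\le\Xi(\Xi+\Xi^2)\le\exp(Q/\log^3n).
\]

Let $|N|\le\lambda Q$, and suppose that $N$ misses at most $be^{-102\lambda/\eta}=be^{-3\Gamma\lambda}$ lines. Assume for a contradiction that no $F\in\cF$ satisfies $|F\setminus N|\le\eta|F|$. Then alternative (a) of Proposition \ref{prop:localize} never occurs.

Choose $S$ by Lemma \ref{lem:rich}. Since $T(P_+,\cK(S),\varnothing)=|\cK(S)|\le b$, the first application of the proposition provides $\cK'\subset\cK(S)$ with
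\[
T(P_+,\cK',N)\le be^{2\Gamma\lambda}.
\]
By \eqref{eq:J}, $2^{-J}\le e^{-5\Gamma\lambda}$. Separating the lines that miss $N$ from the others and using Lemma \ref{lem:weights}(3), we get
\[
T(P_-,\cK',N)\le be^{-3\Gamma\lambda}+2^{-J}\,T(P_+,\cK',N)\le W_-.
\]
The second application of the proposition now provides $\cK''\subset\cK'$ with
\[
|\cK''|=T(P_-,\cK'',\varnothing)\le e^{2\Gamma\lambda}W_-=2be^{-\Gamma\lambda}<b/2.
\]
However, $|\cK''|\ge b-\frac b{10}-\frac b5-\frac b5=\frac b2$. This contradiction completes the proof.
\qed

\section{Blocking sets in random subsets}

\subsection{Dense random sets}

\begin{proof}[Proof of Theorem \ref{thm:steiner}(1)]
Let $\eta=(1-p)/2$. Then \eqref{eq:range} holds, and in particular $\eta\ge10^5/\log n$. Let $\cF$ be given by Theorem \ref{thm:cores}. For $F\in\cF$, the variable $|F\setminus X|$ is binomial with mean $2\eta|F|$. By \eqref{eq:chernoff},
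\[
\PP(|F\setminus X|\le\eta|F|)\le\exp(-\eta|F|/4)\le\exp(-\eta Q/80).
\]
Hence, outside an event of probability at most
\[
\exp\Big(\frac Q{\log^3n}-\frac{\eta Q}{80}\Big)\le\exp\Big(-\frac Q{\log n}\Big),
\]
we have $|F\setminus N|\ge|F\setminus X|>\eta|F|$ for all $F\in\cF$ and all $N\subset X$. By Theorem \ref{thm:cores}, each $N\subset X$ with $|N|\le\lambda Q$ then misses more than $b\exp(-102\lambda/\eta)$ lines.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plane}]
Apply Theorem \ref{thm:steiner}(1) with the largest permitted value of $\lambda$, which exceeds $1$ for large $q$. It remains to note that $Q>q$, and that $\log n/\log\log n\ge\log q/\log\log q$ for large $q$.
\end{proof}

\subsection{Pairwise balanced designs}

\begin{proof}[Proof of Theorem \ref{thm:designs}]
Fix $p_0\in(\gamma^2,1)$. Let $q$ be the least prime with $q\ge\sqrt{m/p_0}$, and consider the projective plane over $\mathbb F_q$, which has $n=q^2+q+1$ points. Put $p=m/n$. By the prime number theorem, $p\to p_0$ as $m\to\infty$. Let $X$ be a $p$-random set of points, and let $\lambda$ be the largest value permitted in Theorem \ref{thm:steiner}(1).

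The most likely value of $|X|$ is $m$, so $\PP(|X|=m)\ge1/(n+1)$. For each line, $\EE|\ell\cap X|=(1+o(1))\sqrt{p_0m}$, and $\sqrt{p_0}>\gamma$. By \eqref{eq:hoeffding}, the probability that some line has at most $\gamma\sqrt m$ points of $X$ is exponentially small in $q$. By Theorem \ref{thm:steiner}(1), the probability that $X$ contains a blocking set of size at most $\lambda Q$ is at most $\exp(-q/\log n)$. So for large $m$ there is a set $X$ of exactly $m$ points for which neither event occurs.

The sets $\ell\cap X$ form a pairwise balanced design on $X$, with blocks of size greater than $\gamma\sqrt m$. A blocking set $N$ of this design is a blocking set of the plane contained in $X$, so $|N|>\lambda Q$. The average of $|\ell\cap N|$ over all lines is $|N|/Q$. Hence some block contains more than $\lambda$ points of $N$, and $\lambda\ge c_\gamma\log m/\log\log m$ for a suitable $c_\gamma>0$.
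\end{proof}

\subsection{Sparse random sets}\label{subsec:sparse}

When $p\le n^{-\e}$ we can afford samples of constant density, and a single round of localization is enough. In place of the polynomials $P_\pm$ we use the smoothed Good--Toulmin estimator of \cite{OSW16}. Let $P_0$ be the indicator function of $\{0\}$.

\begin{lemma}\label{lem:estimator}
For $\tau\in(0,1/2]$ there is a function $g$ such that $|g(m)|\le n^{1/16}$ and $|g^\tau(m)-P_0(m)|\le n^{-\tau/32}$ for all integers $m\ge0$.
\end{lemma}

\begin{proof}
Let $L$ be a Poisson variable with mean $\rho=\frac\tau{16}\log n$, let $\theta=(1-\tau)/\tau\ge1$, and define $g(m)=(-\theta)^m\PP(L\ge m)$. Then
\[
|g(m)|\le\EE\,\theta^L=e^{\rho(\theta-1)}\le n^{1/16},
\]
and $g^\tau(0)=1$. For $m\ge1$, identity \eqref{eq:bonferroni} gives
\begin{align*}
g^\tau(m)&=(1-\tau)^m\sum_{j=0}^m(-1)^j\binom mj\PP(L\ge j)\\
&=(1-\tau)^m\,\EE\Big[(-1)^L\binom{m-1}L\Big]=(1-\tau)^me^{-\rho}\Lambda_{m-1}(\rho),
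\end{align*}
where $\Lambda_d(x)=\sum_{j=0}^d\binom dj(-x)^j/j!$ is the Laguerre polynomial. It is classical that $|\Lambda_d(x)|\le e^{x/2}$ for all $d\ge0$ and $x\ge0$; see \cite[(7.21.3)]{Szego75}. Hence $|g^\tau(m)|\le e^{-\rho/2}=n^{-\tau/32}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:steiner}(2)]
In this proof we set $\tau=\e/4$, $\delta=n^{-\e/128}$ and $\lambda=\e\log n/600$, and we take $g$ from Lemma \ref{lem:estimator}. Let $N$ be a blocking set with $|N|\le\lambda Q$. For $R\subset N$, write
\[
W=2\delta b(1+4/Q)^{|N\setminus R|},\qquad t(v)=t(v;P_0,\cL,R).
\]
Starting from $R=N$, delete points $v\in R$ with $t(v)\le4W/Q$, one at a time, until there are none left. Each deletion unblocks exactly $t(v)$ lines, so $R$ always misses at most $W$ lines. Since
\[
W\le2\delta be^{4\lambda}=2bn^{\e/150-\e/128}\le b/2,
\]
the final set $R$ meets at least $b/2$ lines, and so $|R|\ge Q/2$.

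By Proposition \ref{prop:sample} and Lemma \ref{lem:estimator}, there is $S\subset R$ with $|S|\le\e|R|/2$ such that
\[
|t(v;g,\cL,S)-t(v)|\le rn^{-1/16}+\delta r\le W/Q\quad\text{for all }v\in V.
\]
Let $B=\{v\in V:t(v;g,\cL,S)>3W/Q\}$. Then $R\subset B$, and each point of $B\setminus R$ lies on more than $2W/Q$ lines that miss $R$. By Lemma \ref{lem:counts}(3),
\[
|B|\le|R|+\frac{bQ}W\le\lambda Q+\frac Q{2\delta}\le\frac Q\delta.
\]

The set $B$ is determined by $S$ and $|N\setminus R|$. So for each integer $m\ge Q/2$, at most $(n+1)^{\e m/2+1}$ different sets $B$ arise from blocking sets $N$ for which $|R|=m$. If $N\subset X$, then $|B\cap X|\ge m$. For a fixed $B$ with $|B|\le Q/\delta$, this has probability at most
\[
\binom{|B|}mp^m\le\Big(\frac{e|B|p}m\Big)^m\le\big(2e\,n^{\e/128-\e}\big)^m.
\]
Therefore the probability that $X$ contains a blocking set of size at most $\lambda Q$ is, for large $n$, at most
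\[
\sum_{m\ge Q/2}(n+1)^{\e m/2+1}\big(2e\,n^{\e/128-\e}\big)^m\le\sum_{m\ge Q/2}n^{-\e m/4},
\]
which tends to $0$.
\end{proof}

\subsection{Optimality of the results}

We record the standard upper bound with which our theorems should be compared.

\begin{prop}\label{prop:upper}
If $pk\ge3\log n$, then with probability tending to $1$ as $n\to\infty$, a $p$-random set $X$ of points contains a blocking set of size at most $6Q\log n$.
\end{prop}

\begin{proof}
Keep each point of $X$ independently with probability $3\log n/(pk)$. The resulting set is a $(3\log n/k)$-random subset of $V$. It misses a given line with probability at most $n^{-3}$, and there are at most $n^2$ lines. Its size is binomial with mean $3Q\log n$, so it exceeds $6Q\log n$ with probability tending to $0$.
\end{proof}

Similarly, if $pk\ge\lambda$, then $X$ can be thinned to a set of expected size $\lambda Q$ that misses at most $be^{-\lambda}$ lines on average. So the exponential dependence on $\lambda$ in Theorem \ref{thm:steiner}(1) is of the correct form.

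\begin{rem}\label{rem:loglog}
The factor $\log\log n$ enters our argument as follows. There are $n$ choices for each point of a sample, while for fixed $p$ each point of a core survives in $X$ with constant probability. The sampling density $\tau$ must therefore be smaller than $1/\log n$. An estimator of degree $J$ then has size at least $\tau^{-J}$, and this has to be less than a small power of $n$. The same computation underlies the bound of Katz and Trevisan \cite{KatzTrevisan00} for locally decodable codes. It remains open whether a random half of a projective plane contains a blocking set of size $o(q\log q)$.
\end{rem}

\end{document}
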